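\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}

\title{Polynomial-time Clinching Auctions for Two-sided Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study auctions of divisible goods in two-sided markets with budgets and polymatroid constraints. Hirai and Sato achieved incentive compatibility of buyers, individual rationality, strong budget balance and Pareto optimality for bids that are multiples of a step $\varepsilon$. Their mechanisms need exponentially many iterations in the input length, and they asked whether polynomially many suffice. We give a mechanism that has all these properties exactly and runs in polynomial time. It is obtained by rounding a continuous auction, which accepts arbitrary real bids and has only quadratically many phases. We also prove that, if buyers are never paid, these properties force every buyer's utility to be the one given by the continuous auction. Such uniqueness was known for two buyers and a single stock of goods. Finally, we show that our running time cannot be made strongly polynomial, and that exact rational output is impossible if all rational bids are allowed.
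\end{abstract}

\section{Introduction}
An ad exchange matches advertisers, who have limited budgets, with publishers, whose slots obey combinatorial constraints. Such a {\it two-sided market} needs an auction that is hard to manipulate, wastes no gains from trade, and can be run on large inputs. When both sides are strategic, the first two demands already conflict with budget balance \cite{MS1983}. When sellers are truthful, they are met through the following two lines of work.
\begin{itemize}
\item[(i)] Dobzinski, Lavi and Nisan \cite{DLN2012} adapted Ausubel's clinching auction \cite{A2004} to public budgets. Their auction is incentive compatible, individually rational and Pareto optimal. For two buyers, they showed that it is the only such auction that never pays a buyer. Goel, Mirrokni and Paes Leme \cite{GMP2015} extended the auction to polymatroids.
\item[(ii)] Hirai and Sato \cite{HS2022} carried the polymatroidal auction over to markets with many sellers, adding individual rationality of sellers and strong budget balance. Sato \cite{S2023} then proved that it attains half of the optimal liquid welfare.
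\end{itemize}
These polymatroidal auctions raise prices by a fixed step $\varepsilon$, and in \cite{HS2022} all bids and reserve prices must be multiples of $\varepsilon$. Each iteration takes polynomial time, but the number of iterations grows like the largest bid divided by $\varepsilon$. Hirai and Sato asked for a polynomial bound, noting that none was known even for one-sided markets. Sato \cite{S2023} records that there is still no nontrivial bound. We settle this question.

\paragraph{Our contribution.}
We present two mechanisms. Both have all the properties just listed, and both allow polymatroid constraints on the buyers as well as on the sellers.

The first mechanism accepts arbitrary real bids. Its state is a vector of {\it caps}, the largest total amounts that the participants can still hope to get. The caps follow a piecewise linear differential equation, whose pieces are described by minimizers of a submodular function. These minimizers can only grow. Hence a market with $n$ buyers and $m$ sellers goes through at most $(n+m)^2$ phases.

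The second mechanism accepts bids on a grid and runs in polynomial time. It cannot be obtained by speeding up the auction of \cite{HS2022}, because the output of that auction can have exponentially many digits (Section~\ref{sec:example}). Instead we round the first mechanism. The rounding is one-sided, and is designed so that incentive compatibility and Pareto optimality survive with no error.

We then prove that the first mechanism is essentially unique, for any number of buyers and any polymatroid constraints. We also show that the grid and the dependence on the number of digits are unavoidable in the second mechanism, and that public budgets cannot be replaced by upper bounds on the reported budgets.

\paragraph{Related work.}
For one divisible good without further constraints, Bhattacharya et al.\ \cite{BCMX2010} described clinching as a differential process, and D\"utting et al.\ \cite{DHS2015} turned it into an explicit algorithm with polynomially many events. Devanur et al.\ \cite{DHH2013} found a closed form for position auctions with a common budget. Our first mechanism extends this continuous view to all polymatroids and budgets. For indivisible goods, Hirai and Sato \cite{HS2025} gave an auction whose running time is polynomial in the number of units, and thus pseudo-polynomial if the supply is written in binary. The uniqueness theorem of \cite{DLN2012} is sometimes quoted without its restriction to two buyers, but we know of no earlier proof for three or more.

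We borrow virtual buyers from \cite{GLMNP2016,HS2022}, the clinching amounts from \cite{GMP2015}, and the use of dropping prices and tight sets from \cite{GMP2014,GMP2015}. Our liquid welfare bound is that of \cite{DL2014,S2023}, proved for the new mechanisms by the same comparison with total payments. The growth of minimizers is an instance of Topkis's monotonicity theorem \cite{T1978}.

\paragraph{Organization of this paper.}
Section~\ref{sec:main} states the model and the theorems. Section~\ref{sec:mech} describes the mechanisms, and Section~\ref{sec:disc} discusses what remains open. The proofs are collected in Section~\ref{sec:proofs}.

\paragraph{Notation.}
We write $y(S):=\sum_{k\in S}y_k$, $S+k:=S\cup\{k\}$ and $S-k:=S\setminus\{k\}$. Vector inequalities are coordinatewise, and $\|\cdot\|$ is the maximum norm. A monotone submodular function $f$ on $V$, always with $f(\emptyset)=0$, defines the polymatroid
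\[
P(f):=\{y\in\R_+^V\mid y(S)\le f(S)\ (S\subseteq V)\}.
\]
A {\it base} is a point $y\in P(f)$ with $y(V)=f(V)$. We use the following standard facts \cite{F2005,S2003}.
\begin{itemize}
\item[(P1)] For $a\ge0$, the set $\{y\in P(f)\mid y\le a\}$ is the polymatroid of $f^a(S):=\min_{S'\subseteq S}\{f(S')+a(S\setminus S')\}$. All its maximal points have sum $f^a(V)$.
\item[(P2)] For $v\ge0$, a point $y\in P(f)$ maximizes $v\cdot y$ over $P(f)$ if and only if $y(S)=f(S)$ for all sets $S=\{k\mid v_k>\lambda\}$ with $\lambda\ge0$.
\item[(P3)] For monotone submodular $\sigma,\tau$ and a subset $G$ of their ground set,
\[
\max\{z(G)\mid z\in P(\sigma)\cap P(\tau)\}=\min_{F\subseteq G}\{\sigma(F)+\tau(G\setminus F)\}.
\]
\item[(P4)] Given rational value oracles, a maximizer in (P3) and the minimal minimizer of a submodular function can be found in polynomial time.
\end{itemize}

\section{Main result}\label{sec:main}
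The market is a bipartite graph $(N,M,E)$ with a set $N$ of $n$ buyers and a set $M$ of $m$ sellers. Put $V:=N\cup M$ and $\nu:=n+m$. Each $k\in V$ has a monotone submodular function $f_k$ on the set $E_k$ of edges incident to $k$. Seller $j$ has stock $s_j:=f_j(E_j)$ and reserve price $\rho_j\ge0$, which is his true value per unit. We assume that the total stock $s:=\sum_js_j$ is positive. Buyer $i$ has a budget $B_i>0$; zero budgets are treated in Remark~\ref{rem:zero}. All these data are public. Buyer $i$ also has a private value $v_i$ per unit. Values and bids belong to a set $\Pi\subseteq\R_+$ that contains $0$. The model of \cite{HS2022} is the case of {\it unconstrained} buyers, where $f_i(F)=s$ for all $F\ne\emptyset$.

A {\it transaction vector} is a vector $w\in\R_+^E$ with $w|_{E_k}\in P(f_k)$ for all $k\in V$. It leaves the participants with the amounts
\[
x^w_i:=w(E_i)\quad(i\in N),\qquad x^w_j:=s_j-w(E_j)\quad(j\in M).
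\]
An {\it allocation} $(w,p,r)$ consists of a transaction vector, payments $p\in\R^N$ with $p_i\le B_i$, and revenues $r\in\R^M$. The utilities are $u_i:=v_ix^w_i-p_i$ and $u_j:=r_j+\rho_jx^w_j$. The {\it social welfare} and the {\it liquid welfare} are
\[
{\rm SW}(w):=\sum_{i\in N}v_ix^w_i+\sum_{j\in M}\rho_jx^w_j,\qquad
{\rm LW}(w):=\sum_{i\in N}\min\{v_ix^w_i,B_i\}+\sum_{j\in M}\rho_jx^w_j.
\]
A {\it mechanism} maps each bid vector in $\Pi^N$ to an allocation. The first five properties below are those of \cite{HS2022}. All except (ICb) refer to the allocation $(w,p,r)$ obtained from truthful bids.
\begin{itemize}
\item[(ICb)] Whatever the others bid, each buyer maximizes her utility by bidding her value.
\item[(IRb)] $u_i\ge0$ for all buyers $i$.
\item[(IRs)] $r_j\ge\rho_jw(E_j)$ for all sellers $j$.
\item[(SBB)] $p(N)=r(M)$.
\item[(PO)] No allocation $(w',p',r')$ with $p'(N)\ge r'(M)$ is at least as good for all participants and strictly better for one.
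\item[(NPT)] {\it No positive transfers}: $p\ge0$.
\item[(DT)] {\it Direct trade}: there are prices $\pi_{ij}$, with $\rho_j\le\pi_{ij}\le v_i$ whenever $w_{ij}>0$, such that $p_i=\sum_j\pi_{ij}w_{ij}$ and $r_j=\sum_i\pi_{ij}w_{ij}$.
\item[(LW)] ${\rm LW}(w)\ge{\rm OPT}/2$ and ${\rm SW}(w)\ge{\rm OPT}$, where ${\rm OPT}:=\max_{w'}{\rm LW}(w')$.
\end{itemize}
Property (DT) implies (IRb), (IRs), (SBB) and (NPT). Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Pi=\varepsilon\Z_+$. Suppose that $\varepsilon$, the budgets and the reserve prices are rational, and that the functions $f_k$ are given by value oracles with a known common denominator. There is a mechanism with all eight properties whose allocation is rational and is computed exactly in time polynomial in $\nu$ and the binary length of the input numbers.
\end{theorem}

The input numbers include the bids, the common denominator and the values $f_k(E_k)$. Without a grid, we determine the possible outcomes for the buyers.

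\begin{theorem}\label{thm:real}
\begin{itemize}
\item[{\rm(i)}] For $\Pi=\R_+$ and arbitrary real data, there is a mechanism with all eight properties. It is an ascending auction with at most $\nu^2$ phases, each governed by one linear differential equation.
\item[{\rm(ii)}] Let $\Pi$ be dense in $\R_+$. Every mechanism satisfying (ICb), (IRb), (SBB), (PO) and (NPT) gives each buyer the same utility as the mechanism of {\rm(i)}, at every profile of values. It also gives her the same amount and payment whenever her value is positive and differs from all other values and reserve prices.
\end{itemize}
\end{theorem}

One would like Theorem~\ref{thm:main} to hold with a strongly polynomial bound, for all rational bids, and with weaker assumptions on what is known about budgets. The next theorem gives an obstruction to each of these wishes.

\begin{theorem}\label{thm:limits}
Consider mechanisms satisfying (ICb), (IRb), (SBB), (PO) and (NPT).
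\begin{itemize}
\item[{\rm(i)}] For $\Pi=\Z_+$, two buyers and one seller, the payments cannot be computed with a bounded number of operations $+,-,\times,\div$ and comparisons. Thus no such mechanism is strongly polynomial.
\item[{\rm(ii)}] For $\Pi=\mathbb Q_+$, there is an integer instance on which every such mechanism charges a buyer $\ln2$.
\item[{\rm(iii)}] For $\Pi=\R_+$, there is a market with three buyers and three sellers in which a buyer gains by understating her budget, whichever such mechanism is used for each budget vector.
\end{itemize}
\end{theorem}

\section{Clinching Auctions with Long Steps}\label{sec:mech}
We choose the unit of money so that $B_i\ge s$ for all $i\in N$. For Theorem~\ref{thm:main}, we choose the units of goods and money so that, in addition, $\varepsilon$, all $B_i$, all $\rho_j$ and all values of the $f_k$ are integers. This uses only public data and increases the input length polynomially. A mechanism for all integer bids then restricts to one for multiples of $\varepsilon$. So in our constructions $\Pi$ is $\R_+$ or $\Z_+$.

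\subsection{Caps and demands}
Each seller $j$ takes part as a virtual buyer of his own unsold goods, with bid $v_j:=\rho_j$ and budget $B_j:=(\rho_j+1)s$. The following reduction is in the spirit of polymatroidal network flow \cite{LM1982,HS2022}.

\begin{lemma}\label{lem:red}
There is a monotone submodular function $f$ on $V$ with $f(V)=s$ such that every $x^w$ is a base of $P(f)$. For each $y\in P(f)$ there is a transaction vector $w$ with $x^w_i=y_i$ for $i\in N$ and $x^w_j\ge y_j$ for $j\in M$; if $y$ is a base, then $x^w=y$. For rational data, $f(S)$ and $w$ are computable in polynomial time.
\end{lemma}

Put $g(S):=s-f(V\setminus S)$. For a {\it cap vector} $a\in(\R\cup\{\infty\})^V$, define
\[
h_a(S):=a(S)-g(S),\qquad
X_k(a):=\max_{S\ni k}\{g(S)-a(S-k)\},
\]
\[
D_k(a):=a_k-X_k(a)=\min_{S\ni k}h_a(S).
\]
We think of $X_k(a)$ as the amount that $k$ has clinched, and of $D_k(a)$ as her remaining demand. The function $h_a$ is submodular. The number $X_k(a)$ is nonnegative, does not depend on $a_k$, and is nonincreasing in $a$. On $\R^V$, both $X$ and $D$ are $\nu$-Lipschitz for $\|\cdot\|$. Let
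\[
\C:=\{a\mid D(a)\ge0\}=\{a\mid h_a\ge0\},\qquad Z(a):=\{k\mid D_k(a)=0\}.
\]

\begin{lemma}\label{lem:caps}
Let $a\in\C$.
\begin{itemize}
\item[{\rm(i)}] $X(a)$ does not change if coordinates of $a$ that are at least $s$ are replaced by other values that are at least $s$.
\item[{\rm(ii)}] Every base $y\le a$ satisfies $y\ge X(a)$.
\item[{\rm(iii)}] For every $y\in P(f)$ with $y\le a$, there is a base $z$ with $y\le z\le a$.
\item[{\rm(iv)}] $a(Z(a))=g(Z(a))$. If $a'\in\C$ and $a'\le a$, then $a'_k=X_k(a')=a_k$ for all $k\in Z(a)$.
\end{itemize}
\end{lemma}

Both mechanisms are instances of Algorithm~\ref{alg}, in which the price $c$ jumps from one bid to the next. They differ only in the {\it transition rule} $T_{c,q}$ that updates the caps when the price rises from $c$ to $q$.

\begin{algorithm}[ht]
\caption{Clinching auction with transition rule $T$}\label{alg}
\begin{algorithmic}[1]
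\STATE $c:=0$ and $a_k:=\infty$ $(k\in V)$.
\FOR{$k\in V$ in nondecreasing order of the bids $v_k$, with ties in a fixed order}
\STATE If $v_k>c$, then $a:=T_{c,v_k}(a)$ and $c:=v_k$.
\STATE $x_k:=X_k(a)$. Put $p_k:=B_k-cD_k(a)$ if $c>0$, and $p_k:=0$ otherwise.
\STATE $a_k:=x_k$. (We say that $k$ {\it drops}.)
\ENDFOR
\STATE Find a transaction vector $w$ with $x^w=x$.
\STATE For each $i\in N$, choose $t_i\in[0,1]$ so that $\pi_{ij}:=(1-t_i)\rho_j+t_iv_i$ satisfy $\sum_j\pi_{ij}w_{ij}=p_i$.
\STATE Output $w$, $(p_i)_{i\in N}$ and $r_j:=\sum_i\pi_{ij}w_{ij}$ $(j\in M)$.
\end{algorithmic}
\end{algorithm}

The step from price $0$ is common to both mechanisms. For $0<q\le1$, the $k$th coordinate of $T_{0,q}(a)$ is $X_k(a)+B_k/q$ if $a_k=\infty$, and $a_k$ otherwise. For $q>1$, we put $T_{0,q}(a):=T_{1,q}(T_{0,1}(a))$.

A rule is {\it admissible} if the following holds for each positive $c\in\Pi$ and each finite $a\in\C$, where $a$ is rational when $\Pi=\Z_+$. The path $b(q):=T_{c,q}(a)$, defined for $q\in\Pi$ with $q\ge c$, starts at $b(c)=a$, stays in $\C$, and satisfies
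\begin{equation}\label{eq:T}
(q'-q)\,X(b(q))\ \le\ q'b(q')-q\,b(q)\ \le\ (q'-q)\,X(b(q'))\qquad(q<q').
\end{equation}
Since $X(b(q'))\le b(q')$, the right inequality implies $b(q')\le b(q)$.

\begin{theorem}\label{thm:adm}
With an admissible rule, Algorithm~\ref{alg} is well defined and has all eight properties.
\end{theorem}

\subsection{First Mechanism}
Let $\Pi=\R_+$. As $D$ is Lipschitz, the equation
\begin{equation}\label{eq:ode}
\frac{da}{dt}=-D(a)
\end{equation}
has a unique global solution $\Phi_t(a)$ for each initial point $a\in\R^V$. The first mechanism uses the rule
\[
T_{c,q}(a):=\Phi_{\ln(q/c)}(a).
\]
For finite $a$, let $S_k(a)$ be the minimal minimizer of $h_a$ among the sets containing $k$. It is unique by submodularity.

\begin{proposition}\label{prop:flow}
\begin{itemize}
\item[{\rm(i)}] For $a\in\C\cap\R^V$, $t\ge0$ and $S\subseteq V$, we have $h_{\Phi_t(a)}(S)\ge e^{-\nu t}h_a(S)$.
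\item[{\rm(ii)}] The rule of the first mechanism is admissible.
\item[{\rm(iii)}] If $a'\le a$ are finite, then $S_k(a)\subseteq S_k(a')$ for all $k$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:real}~(i)]
The eight properties follow from Theorem~\ref{thm:adm}. Between consecutive bids, the caps solve (\ref{eq:ode}) with $t=\ln q$; this includes prices $q\le1$. While the sets $S_k$ are fixed, the equation reads $da_k/dt=g(S_k)-a(S_k)$, which is linear. The caps never increase during the auction, so by Proposition~\ref{prop:flow}~(iii) the sets $S_k$ change at most $\nu(\nu-1)$ times in total. Together with the $\nu$ bids, this gives at most $\nu^2$ phases.
\end{proof}

\subsection{Second Mechanism}
Let $\Pi=\Z_+$, with integer data. We first need to evaluate the flow.

\begin{proposition}\label{prop:eval}
Given a rational $a\in\C$, integers $1\le c\le q$ and a rational $\delta>0$, one can compute a rational vector within distance $\delta$ of $\Phi_{\ln(q/c)}(a)$ in time polynomial in $\nu$ and the binary length of $a,q,\delta$.
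\end{proposition}

Fix an integer $c\ge1$ and a rational $a\in\C$, and let $Q$ be the least common denominator of the entries of $a$. For $q\ge c$, put
\[
\hat b(q):=\Phi_{\ln(q/c)}(a),\qquad U(q):=q\,\hat b(q),\qquad \ell(q):=ca+(q-c)X(a),
\]
\[
\gamma_q:=\frac1{Q(q+1)^{\nu+1}},\qquad \delta_q:=\frac{\gamma_q}{4\nu}.
\]
Proposition~\ref{prop:flow}~(ii) gives $\ell(q)\le U(q)$. For an integer $q\ge c$, define $\tilde U(q)$ by the following steps.
\begin{itemize}
\item[1.] Compute $U(q)$ with error at most $\delta_q/4$, using a fixed deterministic algorithm whose input is $(a,c,q)$.
\item[2.] Subtract $\delta_q/4$ from each entry, and round it down to a multiple of $\delta_q/2$.
\item[3.] Take the coordinatewise maximum of the result and $\ell(q)$.
\end{itemize}
Then, for each $k\in V$,
\begin{equation}\label{eq:round}
\max\{\ell_k(q),\,U_k(q)-\delta_q\}\ \le\ \tilde U_k(q)\ \le\ U_k(q).
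\end{equation}
The second mechanism uses the rule $T_{c,q}(a):=\tilde U(q)/q$.

\begin{theorem}\label{thm:round}
The rule of the second mechanism is admissible.
\end{theorem}

The idea is as follows. As long as $X_k$ is constant along the flow, (\ref{eq:T}) has no slack, but step 3 makes $\tilde U_k$ exact. Once $X_k$ starts to grow, it grows at rate at least $\gamma_q$, and this leaves enough slack to absorb the error.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The eight properties follow from Theorems~\ref{thm:adm} and~\ref{thm:round}. Let $K$ be the largest bid or reserve price. At price $1$ the caps are integers of polynomial length, and they never increase. A drop does not increase their common denominator, since $g$ is integer-valued. A transition multiplies it by at most $8\nu(K+1)^{\nu+2}$. There are at most $\nu$ transitions, so all caps and all $\delta_q$ have polynomial length. Each line of Algorithm~\ref{alg} therefore takes polynomial time, by Proposition~\ref{prop:eval}, Lemma~\ref{lem:red} and (P4).
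\end{proof}

\subsection{Example}\label{sec:example}
One seller offers one unit, with reserve price $0$, to two unconstrained buyers. The seller drops at price $0$ and keeps nothing. After that, $X_1=\max\{0,1-a_2\}$ and $X_2=\max\{0,1-a_1\}$.

Let $B=(1,3)$ and $v=(3,2)$, and run the first mechanism. For prices $q\le2$ we have $a_2\ge3/2$, so $X_1=0$ and $a_1=1/q$. Hence $X_2=1-1/q$ for $1\le q\le2$. Buyer 2 receives $1/2$ and pays $\int_1^2q\,dX_2=\ln2$. Together with Theorem~\ref{thm:real}~(ii), this proves Theorem~\ref{thm:limits}~(ii).

Now let $B=(1,K)$ and $v=(K+1,K)$, and run the auction of \cite{HS2022} with $\varepsilon=1$. For $q=2,\dots,K$, when the clock of buyer 1 reaches $q$, buyer 2 clinches $\frac1{q-1}-\frac1q$ at price $q-1$. She pays $\sum_{q=2}^K1/q$ in total. The denominator of this sum is divisible by every prime in $(K/2,K]$, so it has $\Omega(K)$ digits. The output of the second mechanism has length polynomial in $\log K$.

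\section{Discussion}\label{sec:disc}
Theorem~\ref{thm:real}~(ii) shows that, with real bids, the choice of a mechanism concerns only ties and the sellers' side. It also turns any weakness of the first mechanism into an impossibility result, and Theorem~\ref{thm:limits}~(iii) is obtained in this way. For one divisible good, Bhattacharya et al.\ \cite{BCMX2010} proved that no buyer gains by understating her budget, and used this to handle private budgets by randomization. Their monotonicity property thus fails already in bipartite markets with plain stock constraints.

We leave the following questions open.
\begin{itemize}
\item The existence theorem of \cite{HS2022} extends to the concave budget constraints of \cite{GMP2014}. Our theorems cover only ordinary budgets. Is there a polynomial-time mechanism for piecewise linear concave constraints?
\item Our revenue sharing satisfies (DT), but we prove no envy-freeness among sellers in the sense of \cite{GLMNP2016}. Which fairness guarantees can be reached by the choice of $w$ and $\pi$?
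\item For indivisible goods, can the auction of \cite{HS2025} be replaced by one that is polynomial in the logarithm of the supply?
\end{itemize}

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Lemmas \ref{lem:red} and \ref{lem:caps}}
\begin{proof}[Proof of Lemma~\ref{lem:red}]
Add to $E$ a new element $e_j$ for each seller $j$. Partition the enlarged set into the blocks $G_i:=E_i$ $(i\in N)$ and $G_j:=\{e_j\}$ $(j\in M)$, and write $G_S:=\bigcup_{k\in S}G_k$. Let $\sigma(F):=\sum_j\sigma_j(F)$, where $\sigma_j(F):=s_j$ if $e_j\in F$ and $\sigma_j(F):=f_j(F\cap E_j)$ otherwise. Let $\tau(F):=\sum_k\tau_k(F\cap G_k)$, where $\tau_i:=f_i$ and $\tau_j(\{e_j\}):=s_j$. Both $\sigma$ and $\tau$ are monotone submodular. Using (P3), define
\[
f(S):=\max\{z(G_S)\mid z\in P(\sigma)\cap P(\tau)\}=\min_{F\subseteq G_S}\{\sigma(F)+\tau(G_S\setminus F)\}.
\]
The maximum shows that $f$ is monotone. If $F$ and $F'$ attain the minima for $S$ and $S'$, use $F\cup F'$ for $S\cup S'$ and $F\cap F'$ for $S\cap S'$. Submodularity of $\sigma$, and of $\tau_k$ for $k\in S\cap S'$, then shows that $f$ is submodular.

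A transaction vector $w$, extended by the values $x^w_j$ on the elements $e_j$, lies in $P(\sigma)\cap P(\tau)$. So $x^w\in P(f)$. Since $x^w(V)=s=\sigma(G_V)\ge f(V)$, we get $f(V)=s$, and $x^w$ is a base.

Given $y\in P(f)$, replace each $\tau_k$ by $\min\{\tau_k,y_k\}$, and call the sum $\tau'$. For $F\subseteq G_V$, put $S:=\{k\mid\tau_k(G_k\setminus F)<y_k\}$. Then
\[
\sigma(F)+\tau'(G_V\setminus F)\ge f(S)+y(V\setminus S)\ge y(V).
\]
By (P3), some $z\in P(\sigma)\cap P(\tau')$ has total $y(V)$, and hence $z(G_k)=y_k$ for all $k$. Take $w:=z|_E$. The running times follow from (P4).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:caps}]
Note that $a\ge X(a)\ge0$ and $0\le g\le s$.

(i) If $S-k$ contains an element with cap at least $s$, then $g(S)-a(S-k)\le0\le g(\{k\})$. Such sets can be omitted from the maximum that defines $X_k$.

(ii) For $S\ni k$, we have $y_k=y(S)-y(S-k)\ge g(S)-a(S-k)$.

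(iii) This follows from (P1), since $f^a(V)=s+\min_Sh_a(S)=s$.

(iv) The set $Z(a)$ is the union of the sets on which $h_a$ vanishes. These are closed under union, because $h_a$ is nonnegative and submodular. For $k\in Z(a)$, we have $a_k\ge a'_k\ge X_k(a')\ge X_k(a)=a_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:adm}}
The {\it history} of a run consists of the states $(c,a)$ of the algorithm, together with the intermediate states $(q,T_{c,q}(a))$, $q\in\Pi$, of its transitions. At price $0$, we read the product $c\,a_k$ as $B_k$ if $a_k=\infty$. Then line 4 always gives $p_k=B_k-c\,a_k+c\,x_k$.

A drop of $k$ keeps $a$ in $\C$ and makes $D_k(a)=0$, by the definition of $X_k$. On the first transition, $X$ is constant for $0\le q\le1$ by Lemma~\ref{lem:caps}~(i), since $B_k/q\ge s$. So this part stays in $\C$ and satisfies (\ref{eq:T}) with equality. Thus, along the whole history, the caps lie in $\C$ and never increase, and $X$ never decreases.

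By Lemma~\ref{lem:caps}~(iv), we have $a_k=X_k(a)=x_k$ after $k$ drops. At the end, $a=x$ and $Z(x)=V$. Hence $x(V)=s$ and $h_x\ge0$, so $x$ is a base and line 7 can be carried out. Also $p_k\le B_k$, since $D_k\ge0$.

Drops of other participants do not change $c\,a_k$. Adding up instances of (\ref{eq:T}), we therefore obtain
\begin{equation}\label{eq:hist}
(q'-q)X_k(b)\le q'b'_k-q\,b_k\le(q'-q)X_k(b')
\end{equation}
whenever $(q,b)$ precedes $(q',b')$ in the history and $k$ has not yet dropped.

\paragraph{Incentive compatibility.}
Fix $k\in V$ and the other bids. Let $a^z$ be the cap vector in line 4 at the turn of $k$ when she bids $z$, and let $x(z)$ and $p(z)$ be her amount and payment. Then
\[
u(z):=z\,x(z)-p(z)=z\,a^z_k-B_k,\qquad u(0)=0.
\]
Let $z<z'$. The runs with bids $z$ and $z'$ agree on all participants processed before $k$ in the first run. Let $(c,a)$ be the state after these. Either $c=z$ and $a^z=a$, or $a^z=T_{c,z}(a)$ and the second run continues with a transition from $(c,a)$ to a price at least $z$. In both cases, $(z,a^z)$ belongs to the history of the second run, before $k$ drops. So (\ref{eq:hist}) gives
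\begin{equation}\label{eq:IC}
(z'-z)\,x(z)\le u(z')-u(z)\le(z'-z)\,x(z').
\end{equation}
The left inequality says that value $z'$ does not gain by bidding $z$, and the right one says that value $z$ does not gain by bidding $z'$. This is (ICb). Comparing with the bid $0$, we also get
\begin{equation}\label{eq:pay}
0\le p_k\le\min\{v_kx_k,B_k\}\qquad(k\in V).
\end{equation}

\paragraph{Direct trade.}
For $\lambda>0$, let $a[\lambda]$ be the cap vector of the first state in the history with price at least $\lambda$. If there is none, put $a[\lambda]:=x$. Then $X(a[\lambda])\le x\le a[\lambda]$, and $X_k(a[\lambda])=x_k$ for $\lambda>v_k$. By (\ref{eq:hist}), the product $c\,a_k$ is at least $B_k$ until $k$ drops. Thus
\begin{equation}\label{eq:cap}
a[\lambda]_k\ge B_k/v_k\qquad(0<\lambda\le v_k).
\end{equation}
Sum the right inequality of (\ref{eq:hist}) over consecutive integer prices if $\Pi=\Z_+$, and over arbitrarily fine partitions of $[0,v_k]$ if $\Pi=\R_+$. This gives $v_kx_k-p_k\le\int_0^{v_k}X_k(a[\lambda])\,d\lambda$, that is,
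\begin{equation}\label{eq:layer}
p_k\ge\int_0^\infty\bigl(x_k-X_k(a[\lambda])\bigr)\,d\lambda.
\end{equation}

Let $w'$ be obtained from $w$ by cancelling all trades of the sellers with $\rho_j\ge\lambda$, and put $y:=x^{w'}$. These sellers have $y_j=s_j\le B_j/\rho_j\le a[\lambda]_j$ by (\ref{eq:cap}). All other participants have $y_k\le x_k\le a[\lambda]_k$. So $y\ge X(a[\lambda])$ by Lemma~\ref{lem:caps}~(ii). For each buyer $i$, it follows that
\[
\sum_{j:\,\rho_j\ge\lambda}w_{ij}=x_i-y_i\le x_i-X_i(a[\lambda]).
\]
The right side vanishes for $\lambda>v_i$, so $w_{ij}>0$ implies $\rho_j\le v_i$. Integrating over $\lambda$ and using (\ref{eq:layer}) and (\ref{eq:pay}), we get $\sum_j\rho_jw_{ij}\le p_i\le v_ix_i$. Hence $t_i$ in line 8 exists, and (DT) holds. This also proves (IRb), (IRs), (SBB) and (NPT).

\paragraph{Pareto optimality.}
Let $\theta_k$ be the price at the first computed state in which $D_k(a)=0$. Then $\theta_k\le v_k$. If $\theta_k<v_k$, then $p_k=B_k$ by line 4, and $\theta_k>0$ because $a_k=\infty$ at price $0$. A seller has $p_j\le\rho_js<B_j$ by (\ref{eq:pay}), so $\theta_j=\rho_j$.

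For $\lambda\ge0$, the set $\{k\mid\theta_k\le\lambda\}$ equals $Z(a)$ for the last computed state with price at most $\lambda$. By Lemma~\ref{lem:caps}~(iv), $x(Z(a))=g(Z(a))$, so its complement $S$ satisfies $x(S)=f(S)$. By (P2), $x$ maximizes $\theta\cdot y$ over $P(f)$.

Suppose that $(w',p',r')$ has $p'(N)\ge r'(M)$ and makes nobody worse off. Put $y:=x^{w'}$. We claim that
\begin{equation}\label{eq:PO}
p'_i-p_i\le\theta_i(y_i-x_i)\quad(i\in N),\qquad r_j-r'_j\le\theta_j(y_j-x_j)\quad(j\in M),
\end{equation}
with equality only for participants whose utility is unchanged. For sellers, and for buyers with $\theta_i=v_i$, this restates the assumption. Any other buyer has $p_i=B_i$ and $0<\theta_i<v_i$, so
\[
p'_i-p_i\le\min\{0,v_i(y_i-x_i)\}\le\theta_i(y_i-x_i).
\]
Equality here forces $y_i=x_i$ and $p'_i=p_i$, which proves the claim. Summing (\ref{eq:PO}) and using (SBB), we get $0\le p'(N)-r'(M)\le\theta\cdot(y-x)\le0$. So equality holds everywhere, and (PO) follows.

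\paragraph{Welfare.}
The next lemma applies to any allocation. It will also be the key to uniqueness.

\begin{lemma}\label{lem:opt}
Suppose that $(w,p,r)$ satisfies (SBB) and (PO) for the values $v$, and let $u_i$ be the utilities. Put $\alpha_i:=\min\{s,(B_i+u_i)/v_i\}$ for buyers with $v_i>0$, and $\alpha_k:=s$ for all other $k\in V$. Then $x^w$ maximizes $v\cdot y$ over $\{y\in P(f)\mid y\le\alpha\}$.
\end{lemma}
\begin{proof}
We have $x^w\le\alpha$, because $v_ix^w_i=u_i+p_i\le u_i+B_i$. Suppose that a feasible $y$ has $v\cdot y>v\cdot x^w$, and let $w'$ be given by Lemma~\ref{lem:red} for $y$. Put
\[
p'_i:=v_iy_i-u_i\le B_i,\qquad r'_j:=r_j+\rho_j(x^w_j-x^{w'}_j).
\]
All utilities are unchanged, while $p'(N)-r'(M)=v\cdot(x^{w'}-x^w)>0$. Giving this surplus to a seller contradicts (PO).
\end{proof}

Let $w^*$ attain OPT. Put $y_k:=\min\{x^{w^*}_k,B_k/v_k\}$ if $v_k>0$, and $y_k:=0$ otherwise. Then $y\in P(f)$, $v\cdot y={\rm OPT}$ and $y\le\alpha$. So ${\rm SW}(w)\ge{\rm OPT}$ by Lemma~\ref{lem:opt}.

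Let $W:=\{k\mid y_k>x_k\}$. Since $v_ky_k\le B_k$, we have
\[
{\rm OPT}\le{\rm LW}(w)+\sum_{k\in W}v_k(y_k-x_k).
\]
For $\lambda>0$, put $W_\lambda:=\{k\in W\mid v_k\ge\lambda\}$. By (\ref{eq:cap}) and Lemma~\ref{lem:caps}~(iii), there is a base $z\le a[\lambda]$ with $z_k\ge y_k$ on $W_\lambda$. By Lemma~\ref{lem:caps}~(ii), $z\ge X(a[\lambda])$. Hence
\[
\sum_{k\in W_\lambda}(y_k-x_k)\le\sum_{k\in V}\bigl(z_k-X_k(a[\lambda])\bigr)=\sum_{k\in V}\bigl(x_k-X_k(a[\lambda])\bigr).
\]
Integrating and using (\ref{eq:layer}) and (\ref{eq:pay}), we get $\sum_{k\in W}v_k(y_k-x_k)\le\sum_{k\in V}p_k\le{\rm LW}(w)$. This proves (LW) and completes the proof of Theorem~\ref{thm:adm}. \qed

\begin{remark}\label{rem:zero}
Theorems~\ref{thm:main} and~\ref{thm:real}~(i) also hold when some budgets are zero. Let the buyers with zero budget and positive bid drop at price $0$, right after all participants who bid $0$. Such a buyer pays nothing and gets the same amount for all positive bids, and at least as much as for the bid $0$. So (ICb) holds for her, and (\ref{eq:pay})--(\ref{eq:layer}) are trivial.

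In the proof of (PO), equality in (\ref{eq:PO}) now gives only $p'_i=p_i$ and $y_i\ge x_i$ for these buyers. They form the set $\{k\mid v_k>0\}\setminus\{k\mid\theta_k>0\}$. Both $x$ and $y$ meet the bound $f$ on the smaller set, by (P2), and $x$ meets it on the larger one, by Lemma~\ref{lem:caps}~(iv). Hence $y_i=x_i$ for these buyers as well.
\end{remark}

\subsection{Proof of Propositions \ref{prop:flow} and \ref{prop:eval}}
\begin{proof}[Proof of Proposition~\ref{prop:flow}]
(i) For $l\in S$, we have $D_l(a)\le h_a(S)$ for every $a$. So, along the flow,
\[
\frac d{dt}h_a(S)=-\sum_{l\in S}D_l(a)\ge-|S|\,h_a(S).
\]
Thus $e^{|S|t}h_{\Phi_t(a)}(S)$ is nondecreasing in $t$.

(ii) By (i), the path $b(q)=\Phi_{\ln(q/c)}(a)$ stays in $\C$. Hence it is nonincreasing, and $X(b(q))$ is nondecreasing. Moreover,
\begin{equation}\label{eq:deriv}
\frac d{dq}\bigl(q\,b(q)\bigr)=b(q)-D(b(q))=X(b(q)).
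\end{equation}
Integration gives (\ref{eq:T}).

(iii) Let $S:=S_k(a)$ and $S':=S_k(a')$. By the optimality of $S'$, submodularity, and $a'\le a$,
\[
0\le h_{a'}(S\cup S')-h_{a'}(S')\le h_{a'}(S)-h_{a'}(S\cap S')\le h_a(S)-h_a(S\cap S').
\]
So $S\cap S'$ is a minimizer for $a$, and $S\subseteq S'$ by minimality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eval}]
The flow from $a$ has speed at most $\|a\|$, since $0\le D(b)\le b\le a$ along it. We may therefore replace $\ln(q/c)$ by a rational $t\ge0$ of polynomial length, at the cost of an error $\delta/2$. Choose positive integers $H$ and $L$ such that $t$ and $1/(2\nu)$ are multiples of $\eta:=1/H$ and
\[
(2^{-L}+4\nu\eta)\,\|a\|\,t\,e^{\nu t}\le\delta/2.
\]
Since $t=O(1+\log q)$, we can take $L$ and $\log H$ polynomially bounded. We construct a continuous, nonincreasing, piecewise polynomial curve in $\C$ that starts at $a$ and has duration $t$. The construction proceeds in rounds.

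Let $b\in\C$ be the current point, and let $t'>0$ be the remaining time. Compute $d:=D(b)$ and the sets $S_k(b)$ by (P4). Let $A$ be the $0$-$1$ matrix with $A_{kl}=1$ if and only if $l\in S_k(b)$. For such $l$, we have $0\le d_l\le h_b(S_k(b))=d_k$. Hence $0\le A^rd\le\nu^rd$ for all $r$. For $0\le z\le1/(2\nu)$, put
\[
d^L(z):=\sum_{r=0}^L\frac{(-zA)^r}{r!}\,d,\qquad \beta(z):=b-\int_0^zd^L(y)\,dy.
\]
Each entry of $d^L(z)$ differs from $d_k$ by at most $(e^{1/2}-1)d_k$. So $0\le d^L(z)\le2d$, and $\beta$ is nonincreasing. It stays in $\C$, because
\[
h_{\beta(z)}(S)\ge h_b(S)-2z\,d(S)\ge(1-2z\nu)\,h_b(S)\ge0.
\]

By Proposition~\ref{prop:flow}~(iii), the values $z$ such that $S_k(\beta(z))=S_k(b)$ for all $k$ form an initial interval. Put $\bar z:=\min\{t',1/(2\nu)\}$. Let $z^*$ be the first multiple of $\eta$ in $(0,\bar z]$ outside this interval, or $z^*:=\bar z$ if there is none. We find $z^*$ by binary search and append $\beta|_{[0,z^*]}$ to the curve.

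Each round enlarges some $S_k$, or uses time $1/(2\nu)$, or is the last one. So there are at most $\nu^2+2\nu t+1$ rounds. A round multiplies the common denominator of $b$ by at most $H^{L+1}(L+1)!$. The running time is therefore polynomial.

It remains to bound the error. For $z\le z^*-\eta$, the sets $S_k$ are unchanged, so
\[
D(\beta(z))=d-A(b-\beta(z))=d^{L+1}(z).
\]
On $[z^*-\eta,z^*]$, both $D(\beta(z))$ and $d^{L+1}(z)=d-A(b-\beta(z))$ move by at most $2\nu\eta\|a\|$. Also $\|d^{L+1}(z)-d^L(z)\|\le2^{-L}\|a\|$. Thus
\[
\|\beta'(z)+D(\beta(z))\|\le(2^{-L}+4\nu\eta)\|a\|\qquad(0\le z\le z^*).
\]
Since $D$ is $\nu$-Lipschitz, Gr\"onwall's inequality shows that the curve ends within $\delta/2$ of $\Phi_t(a)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:round}}
Write $b(q):=\tilde U(q)/q$, $\xi(z):=X(\hat b(z))$ and $Z:=Z(a)$. By (\ref{eq:deriv}), $U'=\xi$, and $\xi$ is nondecreasing with $\xi(c)=X(a)$. From (\ref{eq:round}) we get $b(c)=a$ and the following three facts.
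\begin{itemize}
\item[(a)] $b(q)\le\hat b(q)$ and $\|b(q)-\hat b(q)\|\le\delta_q$. In particular, $X(b(q))\ge\xi(q)\ge X(a)$.
\item[(b)] If $\xi_k(q)=X_k(a)$, then $U_k(q)=\ell_k(q)$, and hence $\tilde U_k(q)=U_k(q)=\ell_k(q)$.
\item[(c)] For $l\in Z$, we have $b_l(q)=\hat b_l(q)=a_l$. This follows from (b) and Lemma~\ref{lem:caps}~(iv).
\end{itemize}

If $S\not\subseteq Z$, then $h_a(S)$ is a positive multiple of $1/Q$. Since $c\ge1$, Proposition~\ref{prop:flow}~(i) gives
\begin{equation}\label{eq:slack}
h_{\hat b(z)}(S)\ge\frac1{Qz^\nu}\qquad(z\ge c,\ S\not\subseteq Z).
\end{equation}
For these sets, (a) yields $h_{b(q)}(S)\ge1/(Qq^\nu)-\nu\delta_q\ge0$. For $S\subseteq Z$, (c) yields $h_{b(q)}(S)=h_a(S)\ge0$. Hence $b(q)\in\C$.

We now fix an integer $q\ge c$ and $k\in V$, and prove
\begin{equation}\label{eq:step}
X_k(b(q))\le\tilde U_k(q+1)-\tilde U_k(q)\le X_k(b(q+1)).
\end{equation}
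For $S\ni k$, put $\varphi_S(y):=g(S)-y(S-k)$, so that $X_k=\max_S\varphi_S$. Call $S$ {\it moving} if $S-k\not\subseteq Z$. If $S$ is not moving, then $\varphi_S$ equals $\varphi_S(a)\le X_k(a)$ along both $b$ and $\hat b$, by (c). For $l\notin Z$ and $z\in[q,q+1]$, (\ref{eq:slack}) gives $-\hat b_l'(z)=D_l(\hat b(z))/z\ge\gamma_q$. So, if $S$ is moving, then $\varphi_S(\hat b(z))$ increases at rate at least $\gamma_q$ on $[q,q+1]$.

\paragraph{The left inequality.}
Suppose that $X_k(b(q))=X_k(a)$. By (a) and (b), $\tilde U_k(q)=\ell_k(q)$. Then
\[
\tilde U_k(q+1)-\tilde U_k(q)\ge\ell_k(q+1)-\ell_k(q)=X_k(a),
\]
as required. Otherwise $X_k(b(q))>X_k(a)$, so $X_k(b(q))=\varphi_S(b(q))$ for a moving set $S$. For $z\in[q,q+1]$, we then have
\[
\xi_k(z)\ge\varphi_S(\hat b(z))\ge X_k(b(q))-\nu\delta_q+\gamma_q(z-q).
\]
Integrating, and using (\ref{eq:round}) and $\delta_{q+1}\le\delta_q$, we get
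\[
\tilde U_k(q+1)-\tilde U_k(q)\ge X_k(b(q))+\frac{\gamma_q}2-(\nu+1)\delta_q\ge X_k(b(q)).
\]

\paragraph{The right inequality.}
By (a), it suffices to bound the difference by $\xi_k(q+1)$. If $\xi_k(q)=X_k(a)$, then (b) gives
\[
\tilde U_k(q+1)-\tilde U_k(q)\le U_k(q+1)-U_k(q)\le\xi_k(q+1).
\]
Otherwise, for each $z\in[q,q+1]$, the value $\xi_k(z)>X_k(a)$ is attained by a moving set. So $\xi_k(z)\le\xi_k(q+1)-\gamma_q(q+1-z)$. Integrating and using (\ref{eq:round}), we get
\[
\tilde U_k(q+1)-\tilde U_k(q)\le\xi_k(q+1)-\frac{\gamma_q}2+\delta_q\le\xi_k(q+1).
\]

This proves (\ref{eq:step}), which is (\ref{eq:T}) for $q'=q+1$. In particular $b$ is nonincreasing, so $X(b(q))$ is nondecreasing. Summing (\ref{eq:step}) now gives (\ref{eq:T}) for all $q<q'$. \qed

\subsection{Proof of Theorem \ref{thm:real} (ii)}
We may again assume $B_i\ge s$ for all $i$. Consider any mechanism with the five stated properties. For $v\in\Pi^N$, let $x_i(v)$ and $u_i(v)$ be the amount and the utility of buyer $i$ under truthful bids.

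By (IRb) and (NPT), $u_i(v)=0$ when $v_i=0$. By (ICb), inequality (\ref{eq:IC}) holds for $z<z'$ in $\Pi$. Hence $x_i(\cdot,v_{-i})$ is nondecreasing on $\Pi$; extend it to a nondecreasing function on $\R_+$. Since $\Pi$ is dense, (\ref{eq:IC}) gives Myerson's formula \cite{M1981}:
\begin{equation}\label{eq:myerson}
u_i(v)=\int_0^{v_i}x_i(z,v_{-i})\,dz\ \in[0,\,s\,v_i].
\end{equation}

Call $v_i$ {\it untied} if it is positive and differs from $v_k$ for all $k\in V-i$. In this case, put $S:=\{k\in V\mid v_k>v_i\}$. Lemma~\ref{lem:opt}, (P1) and (P2) give
\begin{equation}\label{eq:greedy}
x_i(v)=f^\alpha(S+i)-f^\alpha(S),
\end{equation}
where $\alpha$ is defined from the utilities at $v$ as in Lemma~\ref{lem:opt}. So the utilities determine the amounts by (\ref{eq:greedy}), and the amounts determine the utilities by (\ref{eq:myerson}). We show that this system has at most one solution, by a contraction argument of Picard type.

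Take two such mechanisms, and mark the second one with primes. Put $\Delta(v):=\max_{i\in N}|u_i(v)-u'_i(v)|$. For a buyer $k$ with $v_k\le1$, we have $\alpha_k=\alpha'_k=s$, since $B_k\ge s$ and utilities are nonnegative. For a buyer with $v_k>1$, we have $|\alpha_k-\alpha'_k|\le\Delta(v)$. Sellers have $\alpha_k=\alpha'_k=s$. By the formula for $f^\alpha$ in (P1), equation (\ref{eq:greedy}) implies
\begin{equation}\label{eq:lip}
|x_i(v)-x'_i(v)|\le2n\,\Delta(v)\qquad\text{if $v_i$ is untied.}
\end{equation}

Let $\mu:=\sup_{v\in\Pi^N}\Delta(v)\,e^{-4n\,v(N)}$. This is finite by (\ref{eq:myerson}). Fix $i$ and $v_{-i}$. For all but finitely many $z\in\Pi$, inequality (\ref{eq:lip}) gives
\[
|x_i(z,v_{-i})-x'_i(z,v_{-i})|\le2n\mu\,e^{4n(z+v(N-i))}.
\]
By density, the same bound holds wherever both monotone extensions are continuous, and thus almost everywhere. Integrating over $[0,v_i]$, we obtain
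\[
|u_i(v)-u'_i(v)|\le\frac\mu2\,e^{4n\,v(N)}.
\]
Hence $\mu\le\mu/2$, so $\mu=0$ and the utilities agree. By (\ref{eq:lip}), the amounts of untied buyers agree, and therefore so do their payments. Finally, the first mechanism, restricted to $\Pi$, has the five properties. \qed

\subsection{Proof of Theorem \ref{thm:limits}}
Part (ii) was proved in Section~\ref{sec:example}.

\begin{proof}[Proof of (i)]
Take the market of Section~\ref{sec:example} with $B=(K,3K)$, where $K$ is a large integer. Let $v_2=z$ be an integer in $[K,2K]$. In Lemma~\ref{lem:opt} we have $\alpha_2=1$. So $x_1+x_2=1$, with $x_1=0$ for $v_1<z$ and $x_1=\min\{1,(K+u_1)/v_1\}$ for $v_1>z$.

At $v_1=z-1$ we have $u_1=0$. By (\ref{eq:IC}), $0\le u_1\le2$ at $v_1=z+1$, and so $x_1=K/z+O(1/K)$ there. At this bid, buyer 1 either gets the whole unit or pays her whole budget. By (ICb), higher bids give her the same amount. Thus, for $v_1=3K$,
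\[
x_2=1-K/z+O(1/K)\qquad(K\le z\le2K),
\]
and $x_2=O(1/K)$ for $z<K$ by monotonicity. Summing (\ref{eq:IC}) gives $u_2=z-K-K\ln(z/K)+O(1)$. Therefore, uniformly in $K\le z\le2K$,
\begin{equation}\label{eq:log}
p_2/K=\ln(z/K)+O(1/K).
\end{equation}

Suppose that a bounded number of operations computes $p_2$. Then there are boundedly many computation paths. For fixed $K$, on each path $p_2/K=R(t)/\bar R(t)$, where $t:=z/K$ and $R,\bar R$ are polynomials of degree at most a constant $d$. Some path is followed by a fixed positive fraction of the integers $z\in[K,2K]$. For large $K$, it is thus followed by $2d+2$ values $t\in[1,2]$ whose mutual distances exceed a positive constant.

Scale $(R,\bar R)$ so that its largest coefficient has absolute value $1$, and let $K\to\infty$ along a subsequence on which the coefficients and these values converge. By (\ref{eq:log}), the limit is a nonzero pair such that $R(t)-\bar R(t)\ln t$ has $2d+2$ distinct zeros in $[1,2]$. Then $\bar R\ne0$. By Rolle's theorem, the $(d+1)$st derivative of this function has at least $d+1$ positive zeros. But for $0\le r\le d$, the $(d+1)$st derivative of $t^r\ln t$ is a nonzero multiple of $t^{r-d-1}$. So that derivative is $t^{-d-1}$ times a nonzero polynomial of degree at most $d$, a contradiction.
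\end{proof}

\begin{proof}[Proof of (iii)]
Put $\rho:=e^5$. The buyers are unconstrained, and each seller is constrained only by his stock. The first seller has stock $2$ and reserve price $1$, and is adjacent to buyers 1 and 2. The second has stock $14$ and reserve price $1$. The third has stock $13/\rho$ and reserve price $\rho$. These last two are adjacent to all three buyers. Let $B=(b,14,72)$ with $b\in\{1,2\}$, let $v_2=v_3=2\rho$, and let $v_1$ be slightly larger than $\rho$.

By Theorem~\ref{thm:real}~(ii), it suffices to consider the first mechanism. Its description by (\ref{eq:ode}) does not depend on the unit of money. Here $g(S)$ is the total stock of the sellers in $S$ whose neighbors all lie in $S$. Sellers who have not dropped have caps at least $s$, so they can be ignored in the maxima that define the other $X_k$.

Up to price $1$, no buyer clinches, and $a_i=B_i/q$. At price $1$, the first two sellers drop and keep nothing. Put
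\[
H_1:=a_1,\qquad H_2:=a_1+a_2-2,\qquad H_3:=a_1+a_2+a_3-16.
\]
From then on $a_1\le2$ and $a_1+a_2\le16$, so $D_i=\min_{l\ge i}H_l$ for $i=1,2,3$. As long as $H_1\le H_2\le H_3$, the solution of (\ref{eq:ode}) with $t=\ln q$ is
\[
qH_1=b,\qquad qH_2=b+12-bt,\qquad qH_3=b+70-(2b+12)t+bt^2/2.
\]
For $0\le t\le5$, we have $q(H_2-H_1)\ge2$ and $q(H_3-H_2)\ge7.5b-2>0$. So these formulas hold up to price $\rho$, and $X_1=0$ until then.

At that price, $\rho H_3=10+3.5b>13$. The third seller therefore drops and keeps nothing, and $H_3$ is replaced by $H_3-13/\rho$. The vector $\rho\,(H_1,H_2,H_3)$ becomes $(1,8,\frac12)$ for $b=1$, and $(2,4,4)$ for $b=2$.

Recall that $X_1=H_1-\min_lH_l$. For $b=2$, it stays zero at prices slightly above $\rho$, by continuity. So buyer 1 has utility $0$. For $b=1$, we have $X_1\ge1/(2\rho)$ above $\rho$, so her utility is at least $(v_1-\rho)/(2\rho)>0$. With true budget $2$, she gains by reporting $1$.
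\end{proof}

\begin{thebibliography}{99}
\bibitem{A2004} L.~M. Ausubel. An efficient ascending-bid auction for multiple objects. {\it American Economic Review}, 94:1452--1475, 2004.
\bibitem{BCMX2010} S.~Bhattacharya, V.~Conitzer, K.~Munagala, and L.~Xia. Incentive compatible budget elicitation in multi-unit auctions. In {\it Proc.\ SODA}, 2010. arXiv:0904.3501.
\bibitem{DHH2013} N.~R. Devanur, B.~Q. Ha, and J.~D. Hartline. Prior-free auctions for budgeted agents. In {\it Proc.\ EC}, 2013. arXiv:1212.5766.
\bibitem{DLN2012} S.~Dobzinski, R.~Lavi, and N.~Nisan. Multi-unit auctions with budget limits. {\it Games and Economic Behavior}, 74:486--503, 2012.
\bibitem{DL2014} S.~Dobzinski and R.~Paes Leme. Efficiency guarantees in auctions with budgets. In {\it Proc.\ ICALP}, 2014. arXiv:1304.7048.
\bibitem{DHS2015} P.~D\"utting, M.~Henzinger, and M.~Starnberger. Auctions with heterogeneous items and budget limits. arXiv:1209.6448, Appendix E.
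\bibitem{F2005} S.~Fujishige. {\it Submodular Functions and Optimization}, 2nd edition. Elsevier, 2005.
\bibitem{GLMNP2016} G.~Goel, S.~Leonardi, V.~Mirrokni, A.~Nikzad, and R.~Paes Leme. Reservation exchange markets for internet advertising. In {\it Proc.\ ICALP}, 2016.
\bibitem{GMP2014} G.~Goel, V.~Mirrokni, and R.~Paes Leme. Clinching auctions beyond hard budget constraints. In {\it Proc.\ EC}, 2014. arXiv:1404.5000.
\bibitem{GMP2015} G.~Goel, V.~Mirrokni, and R.~Paes Leme. Polyhedral clinching auctions and the AdWords polytope. {\it Journal of the ACM}, 62(3), 2015. arXiv:1201.0404.
\bibitem{HS2022} H.~Hirai and R.~Sato. Polyhedral clinching auctions for two-sided markets. {\it Mathematics of Operations Research}, 47, 2022. arXiv:1708.04881.
\bibitem{HS2025} H.~Hirai and R.~Sato. Polyhedral clinching auctions for indivisible goods. {\it ACM Transactions on Economics and Computation}, 13(1), 2025. arXiv:2303.00231.
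\bibitem{LM1982} E.~L. Lawler and C.~U. Martel. Computing maximal ``polymatroidal'' network flows. {\it Mathematics of Operations Research}, 7:334--347, 1982.
\bibitem{M1981} R.~B. Myerson. Optimal auction design. {\it Mathematics of Operations Research}, 6:58--73, 1981.
\bibitem{MS1983} R.~B. Myerson and M.~A. Satterthwaite. Efficient mechanisms for bilateral trading. {\it Journal of Economic Theory}, 29:265--281, 1983.
\bibitem{S2023} R.~Sato. Polyhedral clinching auctions with a single sample. arXiv:2302.03458.
\bibitem{S2003} A.~Schrijver. {\it Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{T1978} D.~M. Topkis. Minimizing a submodular function on a lattice. {\it Operations Research}, 26:305--321, 1978.
\end{thebibliography}
\end{document}
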